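\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\def\PROOF{\noindent{\em Proof}\,: }
\def\QED{~\hfill$\diamond$\medskip}
\def\Ad{\mathrm{Ad}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\g{\mathfrak{g}}
\def\F{{\cal F}}

\title{Completely integrable geodesic flows on cohomogeneity one manifolds and exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every closed cohomogeneity one manifold, and every quotient of it by a freely acting closed subgroup, carries a metric whose geodesic flow is completely integrable and has zero topological entropy. This includes all homotopy 7-spheres, all Kervaire spheres and all linear $S^7$-bundles over $S^8$. The metrics are made of a thin neck and two caps found by Abel inversion.
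\end{abstract}

\section{\em Introduction}

By a {\em complete system} on a symplectic manifold of dimension $2n$ we mean $n$ smooth functions in involution with almost everywhere independent differentials. A geodesic flow is {\em completely integrable} if it has a complete system of first integrals. It is not known which closed manifolds carry such a flow. Analytic integrals restrict the fundamental group \cite{Tai} and, according to two recent preprints, force the topological entropy to vanish \cite{CJ,LLZ}. For smooth integrals both conclusions fail, by examples of Butler \cite{Bu1} and of Bolsinov and Taimanov \cite{BT}.

Most simply connected examples come from compact Lie groups. Building on Thimm's work \cite{Th}, Paternain and Spatzier \cite{PS} proved integrability for some Eschenburg spaces, for connected sums of two complex projective spaces and for the Gromoll--Meyer sphere. They left open the case of the Kervaire spheres. After further examples by Bazaikin \cite{Ba}, Bolsinov and Jovanovi\'c treated all biquotients \cite{BJ1}, and Jovanovi\'c gave a general criterion for submersion metrics \cite{Jo}. However, the Gromoll--Meyer sphere is the only exotic sphere which is a biquotient \cite{KZ,To}. To our knowledge it has remained the only one known to have an integrable geodesic flow.

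Our main result is Theorem \ref{main}: {\em if a compact connected Lie group $G$ acts with cohomogeneity one on a closed connected manifold $P$, then $P$ has an invariant metric such that, for every closed subgroup $U$ acting freely, the geodesic flow of $P/U$ is completely integrable and has zero topological entropy.} Nothing is assumed about the isotropy groups, and $U$ may be trivial. The theorem covers all 28 oriented homotopy 7-spheres, the Kervaire spheres in every dimension $4k+1$, and 4095 oriented exotic 15-spheres.

The difficulty is the following. In the main case, $P/U$ is a union of two disk bundles. Each of them has a conserved angular momentum, but in general the two momenta do not commute. We separate the disk bundles by a thin neck. A geodesic which cannot pass the neck sees only one of the momenta. A geodesic which can pass it is almost radial, and we shape the disks so that they turn {\em every} almost radial geodesic by exactly the angle $\pi$. Such a geodesic then needs neither momentum.

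In Section 2 we produce integrals from torus actions, using known ideas. The shape of the disks is determined in Section 3, and Section 4 contains the gluing theorem. In Section 5 we deduce the main result and discuss exotic spheres. Section 6 treats the connected sum of any two compact rank one symmetric spaces. We also note there that the assertion about entropy fails in cohomogeneity two.

We do not decide whether every closed manifold, or even every homotopy sphere, has an integrable geodesic flow. In particular the question for surfaces of higher genus \cite[Section 3.1]{BJ2} is not answered here. In Section 7 we show by a different argument that a torus bundle over such a surface can have one.

\section{\em Torus actions and reduced spaces}

We describe a Riemannian metric by its {\em cometric}, the squared norm on the cotangent bundle. Its Hamiltonian flow is the geodesic flow run at twice the speed. We write $\xi_f$ and $\phi_f^\tau$ for the Hamiltonian vector field and the flow of a function $f$. Moment maps of torus actions are understood to be invariant.

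The first lemma is the construction of Brailov and Bolsinov--Jovanovi\'c \cite[Theorem 1.2]{BJ1}, arranged to give independence almost everywhere.

\begin{Lemma}\label{balls}
Let $Y$ be a symplectic $2m$-manifold and $X\subset Y$ an open set of full measure. Let a compact abelian Lie group $A$ act symplectically on $X$, the action of its identity component being Hamiltonian. Then $Y$ has a complete system whose members are $A$-invariant on $X$.
\end{Lemma}

\PROOF Let $X'$ be the set of points whose isotropy group acts trivially on a slice. By the principal orbit theorem it is open and of full measure, and $X'\to X'/A$ is a proper submersion onto a disjoint union of manifolds. Near an orbit of dimension $k$, the space $X'/A$ is the quotient by a free Hamiltonian action of a $k$-torus. It is therefore a Poisson manifold of dimension $2m-k$ and constant rank $2m-2k$. So it has Darboux coordinates $x_i,y_i$ $(i\le m-k)$ and $I_1,\dots,I_k$, the latter being Casimir functions.

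Up to a null set, $X'/A$ is a countable disjoint union of open sets lying in such charts. By Vitali's theorem we can fill it, up to a null set, with countably many disjoint closed coordinate balls. Take one of them, of radius $\delta$, and move its center to the origin. Let $u_1,\dots,u_m$ be the functions $x_i^2+y_i^2$ and $I_i^2$, and put
\[ s=u_1+\dots+u_m,\qquad g_i=u_i\,e^{-1/(\delta^2-s)} .\]
The $g_i$ commute. Their Jacobian with respect to the $u_i$ is a positive multiple of $1-s/(\delta^2-s)^2$, so they are independent a.e.\ in the ball. Pulled back and extended by zero, they are smooth functions of compact support on $Y$. Now sum over all balls, with positive coefficients so small that the $m$ series converge in $C^\infty(Y)$.
\QED

Let $G$ be a compact connected Lie group, with an invariant inner product on its Lie algebra $\g$. Let $Q$ be a homogeneous space of $G$ and $\Phi:T^*Q\to\g$ the moment map. Then $|\Phi|^2$ is the cometric of the normal homogeneous metric. Let $U\subset G$ be a closed subgroup acting freely on $Q$, and set $N=Q/U$. As in \cite[Section 3]{PS}, $T^*N$ is the reduced space ${\cal H}/U$, where ${\cal H}=\Phi^{-1}(\mathfrak u^\perp)$. The function $|\Phi|^2$ induces the cometric $C$ of the submersion metric.

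The torus action in the next lemma is the one of Guillemin and Sternberg \cite{GS}. Some care is needed because $\Phi({\cal H})$ may consist of singular elements.

\begin{Lemma}\label{torus}
There is a Hamiltonian action of a torus $T$ on an open set $X\subset T^*N$ of full measure with the following properties.

{\bf a)} The field $\xi_C$ is tangent to the $T$-orbits.

{\bf b)} Let $W\subset T^*Q$ be open and $G$-invariant, and let $\beta$ be a $G$-equivariant diffeomorphism of $W$ with $\Phi\circ\beta=\Phi$. Then $X\cap (W\cap{\cal H})/U$ is invariant under $T$ and under the map induced by $\beta$, and this map commutes with $T$.

Moreover, the geodesic flow of $N$ has zero topological entropy.
\end{Lemma}

\PROOF Fix a closed Weyl chamber, and let $\lambda(x)$ be its unique point conjugate to $\Phi(x)$. Since $\cal H$ is a connected analytic manifold, the rank of $\mathrm{ad}\,\Phi(x)$ takes its maximum over $\cal H$ on an open subset ${\cal H}'$ of full measure. A point near an open face $F$ of the chamber lies in $F$ or in a face on which fewer roots vanish. Hence the face containing $\lambda(x)$ is locally constant on ${\cal H}'$. Thus ${\cal H}'$ is a finite disjoint union of open sets ${\cal H}_F$. Put $X={\cal H}'/U$.

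The points of $F$ have a common stabilizer $G_F$, and $\Ad(G)F$ is a submanifold of $\g$ diffeomorphic to $G/G_F\times F$. Let $T_F$ be the identity component of the center of $G_F$. Its Lie algebra contains $F$. For $z\in T_F$ and $x\in{\cal H}_F$ set
\[ z*x=(gzg^{-1})\,x,\qquad\mbox{where }\Phi(x)=\Ad(g)\lambda(x).\]
This does not depend on the choice of $g$. It defines a smooth action which preserves $\Phi$ and commutes with $U$, so it descends to ${\cal H}_F/U$.

Let $\zeta$ lie in the Lie algebra of $T_F$. A small ball in $\g_F$ about a point of $F$ is a slice for the adjoint action. Hence the function $\langle\cdot,\zeta\rangle$ on this ball extends to a smooth invariant function $h$ near the orbit. Its gradient at $\Ad(g)\lambda$, $\lambda\in F$, is $\Ad(g)\zeta$. Therefore the generator of $\zeta$ for the action $*$ is $\xi_{h\circ\Phi}$. It follows that the action on ${\cal H}_F/U$ is Hamiltonian with moment map $\lambda$.

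Let $T=\prod T_F$ act on each ${\cal H}_F/U$ through the corresponding factor. Then a) holds because $C=|\lambda|^2$, and b) is immediate from the formula for $*$.

Finally, the geodesic flow $(g,\zeta)\mapsto(g\exp\tau\zeta,\zeta)$ on the unit tangent bundle of $G$ has Lipschitz constants growing at most linearly, so its entropy is zero. The geodesic flow of $N$ is a factor of its restriction to the horizontal vectors of the Riemannian submersion $G\to N$.
\QED

\section{\em Transparent caps}

Consider the Hamiltonian $p_r^2+V(r)J^2$ in polar coordinates, where $J$ is the angular momentum. For $V=r^{-2}$ the orbits are straight lines, and each of them sweeps out the angle $\pi$. We need a function $V$ which vanishes for large $r$ and still has this property when $J$ is small.

Abel inversion is the classical tool for such problems, as in the theory of Zoll surfaces \cite[Chapter 4]{Be}. The freedom we exploit is the one behind the non-uniqueness in the interior problem of tomography \cite[Chapter VI]{Na}. Caps with controlled scattering were used by Donnay \cite{Do} for the opposite purpose of creating chaos.

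\begin{Lemma}\label{cap}
There are $R>0$ and a smooth function $V:(0,\infty)\to[0,\infty)$ such that:

{\bf a)} $V'<0$ on $(0,R)$ and $V=0$ on $[R,\infty)$.

{\bf b)} Near $0$ we have $V=f^{-2}$, where $f$ is smooth and odd and $f'(0)=1$.

{\bf c)} If $0<j\le1$ and $r_j$ is defined by $j^2V(r_j)=1$, then
\[ \int_{r_j}^R\frac{jV\,dr}{\sqrt{1-j^2V}}=\frac\pi2,\qquad \int_{r_j}^R\frac{dr}{\sqrt{1-j^2V}}=R .\]
\end{Lemma}

\PROOF We cut off $r^{-2}$ far out and repair the error near the origin. Choose a smooth $V_1$ which equals $r^{-2}$ on $(0,2]$ and satisfies a) with $R=3$. Then $\rho=V_1(r)^{-1/2}$ is a diffeomorphism $(0,3)\to(0,\infty)$. The function $a_1(\rho)=dr/d\rho$ is positive and integrable, and equals $1$ on $(0,2]$. For $\mu\ge1$ the function $a_\mu(\rho)=a_1(\rho/\mu)$ corresponds in the same way to $V_\mu(r)=\mu^{-2}V_1(r/\mu)$. Write $a_\mu(\rho)=1+\rho^2u_\mu(\rho^2)$.

For a function $u$ on $[0,\infty)$ consider the Abel transform
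\[ {\cal A}u(s)=\int_{-\infty}^\infty u(s+y^2)\,dy=2\int_{\sqrt s}^\infty\frac{u(\rho^2)\,\rho\,d\rho}{\sqrt{\rho^2-s}} .\]
For $0\le s<4$ we have
\[ {\cal A}u_1(s)=2\int_2^\infty\frac{(a_1(\rho)-1)\,d\rho}{\rho\sqrt{\rho^2-s}},\qquad {\cal A}u_\mu(s)=\mu^{-1}{\cal A}u_1(s/\mu^2),\]
and these are smooth functions of $s$. Fix a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
\[ \psi=\chi\,{\cal A}u_\mu,\qquad v=-\frac1\pi{\cal A}(\psi').\]
Then $v$ is smooth on $[0,\infty)$, vanishes on $[2,\infty)$, and $\sup|v|=O(1/\mu)$. Polar coordinates give
\[ {\cal A}v(s)=-\frac1\pi\iint_{\R^2}\psi'(s+y^2+z^2)\,dy\,dz=\psi(s).\]

Let $a(\rho)=a_\mu(\rho)-\rho^2v(\rho^2)$. Since $a_\mu=1$ wherever the second term is non-zero, we can fix $\mu$ so large that $a>0$. Define
\[ r(\rho)=\int_0^\rho a,\qquad R=r(\infty),\qquad V(r(\rho))=\rho^{-2},\]
and extend $V$ by zero. Near $R$ the function $V$ is a translate of $V_\mu$, so it is smooth and a) holds. Near $0$ the function $r(\rho)$ is smooth and odd with $r'(0)=1$. Its inverse is the function $f$ in b).

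For $0<j\le 1$ the first integral in c) equals
\[ \int_j^\infty\frac{j\,a(\rho)\,d\rho}{\rho\sqrt{\rho^2-j^2}}=\frac\pi2+\frac j2\,({\cal A}u_\mu-{\cal A}v)(j^2)=\frac\pi2 .\]
Integrating this identity with respect to $j$ and using Fubini's theorem, we get
\[ \int_{r_j}^R\sqrt{1-j^2V}\,dr=R-\frac{\pi j}{2} .\]
Adding $j$ times the first identity of c) to this gives the second.
\QED

\section{\em Double disk bundles}

Let $E\to B$ be a Euclidean vector bundle of rank $k\ge1$ over a closed manifold, and let $N$ be its unit sphere bundle. The radius $r$ identifies $E\setminus B$ with $N\times(0,\infty)$. In a local orthogonal trivialization we have coordinates $(b,y)$, momenta $(p,\eta)$ and angular momenta $L_{\alpha\beta}=y_\alpha\eta_\beta-y_\beta\eta_\alpha$. The functions $p_i$ and $L_{\alpha\beta}$ do not depend on $r$ and $p_r$, so they are also local functions on $T^*N$.

Define $J\ge0$ by $J^2=\sum_{\alpha<\beta}L_{\alpha\beta}^2$. This is the length of the restriction of a covector to the fiber of $N$, so it is globally defined. Let $\sigma$ denote the fiberwise antipodal map of $N$, and also its lift to $T^*N$. If $k=1$, then $J=0$. If $k\ge2$, the flow of $J$ on $\{J>0\}$ fixes $(b,p)$ and is the unit speed geodesic flow in the fiber. Hence it is a circle action, and $\phi_J^\pi=\sigma$.

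We call a cometric $C$ on $N$ {\em adapted} to $E$ if, in local orthogonal trivializations, it is a quadratic form in the $p_i$ and $L_{\alpha\beta}$ whose coefficients are smooth functions of $b$. In that case $C$ commutes with $J^2$ and is invariant under $\sigma$. The same local expression extends $C$ smoothly to $T^*E$.

Now suppose that $N$, of dimension $m\ge1$, is the unit sphere bundle of two bundles $E_\pm\to B_\pm$, and that $C$ is adapted to both. Let $M$ be the union of the two disk bundles along $N$. Take $V$ and $R$ from Lemma \ref{cap} and put $\ell=R+2$. We write
\[ M=B_-\cup\big(N\times(-\ell,\ell)\big)\cup B_+ ,\]
where the radius of $E_\pm$ is $r=\ell\mp t$, and $t=\pm\ell$ on $B_\pm$. Choose $w_0>1$ with
\begin{equation}\label{thin}
J_\pm^2\le (w_0-1)\,C .
\end{equation}
Let $w$ be a smooth function with $w(0)=w_0$, with $tw'(t)<0$ for $0<|t|<1$, and with $w=1$ for $|t|\ge1$. Our cometric is
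\begin{equation}\label{H}
H=p_t^2+V(\ell+t)J_-^2+V(\ell-t)J_+^2+w(t)\,C .
\end{equation}
The term with $J_\pm$ is supported in the {\em cap} $\{\pm t\ge2\}$, and the neck is at $t=0$.

For $\pm t>1$ we have $H=K+C$, where $K=p_r^2+V(r)J_\pm^2$. Near the zero section $K$ is the cometric of the fiber metric $dr^2+f(r)^2ds^2_{k-1}$, which is smooth by Lemma \ref{cap} b). On the zero section all $L_{\alpha\beta}$ vanish, so $H$ is the sum of $|\eta|^2$ and a positive definite form in $p$. Thus $H$ defines a smooth Riemannian metric on $M$, and $C$ is a smooth first integral on all of $T^*M$.

\begin{Lemma}\label{pass}
Consider an orbit of $H$ with $H>C$ which enters a cap with component $x\in T^*N$. It leaves the cap after a finite time $\tau$ with component $\phi_C^\tau(\alpha x)$. Here $\alpha=\sigma_\pm$ if $J_\pm=0$, and $\alpha=\phi_{J_\pm}^\theta$ otherwise. The numbers $\tau$ and $\theta$ depend only on $H$, $C$ and $J_\pm$. If $H>w_0C$, then always
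\[ \alpha x=\sigma_\pm x,\qquad \tau=R/\sqrt{H-C}.\]
\end{Lemma}

\PROOF We omit the signs. The function $K$ is an $O(k)$-invariant function of $(y,\eta)$. It commutes with $b$, $p$ and the $L_{\alpha\beta}$, hence with $C$. For the same reason the flow of $C$ preserves $r$. So in the cap $\phi_H^\tau=\phi_C^\tau\circ\phi_K^\tau$, and it suffices to follow the flow of $K$ on the level $K=H-C>0$.

If $J=0$, the orbit runs along a diameter of the fiber with speed $2\sqrt K$. This gives $\alpha=\sigma$ and $\tau=R/\sqrt K$.

If $J>0$, put $j=J/\sqrt K$. Then $|\dot r|=2\sqrt K\sqrt{1-j^2V}$ and $\dot x=2JV\xi_J$. Since $V'(r_j)\neq0$, the orbit turns at $r_j$ and comes back, with
\[ \tau=\frac1{\sqrt K}\int_{r_j}^R\frac{dr}{\sqrt{1-j^2V}},\qquad \theta=2\int_{r_j}^R\frac{jV\,dr}{\sqrt{1-j^2V}} .\]
If $H>w_0C$, then $j<1$ by (\ref{thin}), and Lemma \ref{cap} c) applies.
\QED

We have $H\ge C$ everywhere, and $H\ge w_0C$ where $t=0$. Hence the open sets
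\[ \Omega_0=\{H>w_0C\},\qquad \Omega_\pm=\{C<H<w_0C,\ \pm t>0\}\]
are invariant. Their complement $\{H=C\}\cup\{H=w_0C\}$ is a null set, because it meets each cotangent space over $N\times(-\ell,\ell)$ in two proper quadrics. Define
\[ S_0=\Omega_0\cap\{t=-2,\ p_t>0\},\qquad S_\pm=\Omega_\pm\cap\{t=\pm2,\ \mp p_t>0\}.\]
These hypersurfaces are transverse to the flow. We parametrize them by $x\in T^*N$ and the value of $H$. For fixed $H$ this is a symplectic identification with an open subset of $T^*N$.

\begin{Lemma}\label{return}
For $*\in\{-,0,+\}$, every orbit in $\Omega_*$ meets $S_*$ infinitely often in both time directions. The first return maps are
\[ \Pi_0(x)=\phi_C^s(\sigma_-\sigma_+x),\qquad \Pi_\pm(x)=\phi_C^s(\alpha x),\]
with $\alpha$ as in Lemma \ref{pass}. On $S_0$, the number $s$ and the return time depend only on $H$ and $C$. On $S_\pm$ they depend only on $H$, $C$ and $J_\pm$.
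\end{Lemma}

\PROOF For $|t|\le2$ we have $H=p_t^2+wC$. There the motion of $t$ is determined by $H$ and $C$, and $\dot x=w(t)\xi_C$. An orbit in $\Omega_0$ crosses this region, so it visits the two caps in turn. An orbit in $\Omega_\pm$ turns back at the point where $wC=H$, since $w'C\neq0$ there. It therefore keeps returning to the same cap. The proof of Lemma \ref{pass} shows that no orbit with $H>C$ stays in a cap in either time direction. The formulas follow from that lemma, because $\phi_C^s$ commutes with $\sigma_\pm$ and with the flows of $J_\pm$.
\QED

The flows of $J_-$ and $J_+$ do not occur in $\Pi_0$. This is why the next theorem needs no relation between them.

\begin{Theorem}\label{glue}
Let $C$ be adapted to $E_-$ and $E_+$, and give $M$ the cometric (\ref{H}).

{\bf a)} Suppose that $C$ has three complete systems of integrals $\F_-,\F_0,\F_+$ on $T^*N$, where the members of $\F_0$ are invariant under $\sigma_-\sigma_+$, and those of $\F_\pm$ are invariant under $\sigma_\pm$ and commute with $J_\pm^2$. Then the geodesic flow of $M$ is completely integrable, with $H$ as one of the integrals.

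{\bf b)} If the geodesic flow of $N$ has zero topological entropy, so does that of $M$.
\end{Theorem}

\PROOF a) Fix $*$ and let $\F_*=\{f_1,\dots,f_m\}$. By Lemma \ref{return}, the functions $f_i(x)$ on $S_*$ are invariant under $\Pi_*$. So they extend to smooth integrals $\hat f_i$ on $\Omega_*$. The bracket of two integrals is an integral. On $S_*$ it equals the bracket of their restrictions to the symplectic manifolds $S_*\cap\{H=\mbox{const}\}$. Hence $H,C,\hat f_1,\dots,\hat f_m$ commute. Also $H,\hat f_1,\dots,\hat f_m$ are independent a.e.\ on $S_*$, and therefore a.e.\ on $\Omega_*$.

It remains to extend the integrals to $T^*M$. In the plane with coordinates $(e,c)$ let $D_0=\{e>w_0c\}$ and $D_\pm=\{c<e<w_0c\}$. Choose smooth functions $\chi_\nu\ge0$, $\nu=1,2,\dots$, with compact support in $D_*$ and without a common zero in $D_*$. As $H$ is proper, the functions $\chi_\nu(H,C)$ and $\chi_\nu(H,C)\hat f_i$ on $\Omega_*$ have compact support. Extend them by zero. Choose $\epsilon_\nu>0$ so small that $\chi=\sum\epsilon_\nu\chi_\nu$ and the corresponding series on $T^*M$ converge in $C^\infty$. Then for every $\gamma\in\R^m$ the functions
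\[ F_i=\chi(H,C)\,(\hat f_i+\gamma_i)\]
are commuting smooth integrals on $T^*M$. They vanish with all derivatives outside $\Omega_*$.

Consider a point of $\Omega_*$ where $dH,d\hat f_1,\dots,d\hat f_m$ are independent. They span a maximal isotropic subspace, and $C$ commutes with these functions. So $dC=\beta_0dH+\sum\beta_id\hat f_i$ at that point. Modulo $dH$, the matrix expressing the $dF_i$ in terms of the $d\hat f_i$ has determinant
\[ \chi^{m-1}\Big(\chi+\frac{\partial\chi}{\partial c}\sum_{i=1}^m\beta_i(\hat f_i+\gamma_i)\Big).\]
This is an affine function of $\gamma$, and it is positive when $\gamma_i=-\hat f_i$. By Fubini's theorem we can choose $\gamma$ so that it is non-zero a.e.\ on $\Omega_*$.

For each $i$, add the three functions $F_i$ obtained from $\Omega_-$, $\Omega_0$ and $\Omega_+$. Together with $H$, these sums form a complete system.

b) By the variational principle it is enough to show that every ergodic invariant probability measure $\nu$ on $\{H=1\}$ has zero entropy. The integral $C$ takes a constant value $c$ almost everywhere. Let $Z=\{C=c\}\subset T^*N$. By hypothesis and homogeneity, every $\phi_C^s$ has zero entropy on the compact set $Z$.

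Suppose that $c=1$. Then the non-negative function $H-C$ is at its minimum, so $\xi_H=\xi_C$ and $t$ is constant $\nu$-a.e. If $|t|<\ell$, we get a subsystem of the flow of $C$ on $Z$. If $t=\pm\ell$, then $y=\eta=0$, and we get a factor of the flow of $C$ on $Z\cap\{J_\pm=0\}$.

Suppose that $c=1/w_0$. The set $\{t=p_t=0\}$ is invariant, and the flow on it is $\phi_C^{w_0\tau}$. Since $p_t^2=(w_0-w)c>0$ for $0<|t|\le2$, every other orbit tends to this set after at most one visit to a cap. By Poincar\'e recurrence, $\nu$ is carried by this set.

In all other cases $\nu$ is carried by one of the $\Omega_*$. On $\Omega_\pm$ the function $J_\pm^2$ is an integral, hence constant $\nu$-a.e. By Lemma \ref{return}, $\nu$ then lives on a suspension, with constant roof, of a map $\alpha\circ\phi_C^s$ of a compact subset of $Z$. Here $s$ is constant, and $\alpha$ belongs to a compact group which acts on this subset and commutes with $\phi_C^s$. This group is a circle, or $\{1,\sigma_\pm\}$, or the closure of the group generated by the isometry $\sigma_-\sigma_+$. Choose a distance invariant under the group. Then $\alpha\circ\phi_C^s$ and $\phi_C^s$ have the same $(n,\epsilon)$-separated sets, so the entropy is zero.
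\QED

\begin{Remark}\label{mapping}{\rm
Let $\sigma$ be any isometry of $(N,C)$, and give its mapping torus the cometric $H=p_t^2+C$. On the invariant sets $\{\pm p_t>0\}$ the return maps to $\{t=0\}$ are $\phi_C^s\circ\sigma^{\pm1}$, with $s$ depending only on $H$ and $C$. The proof above applies, with $D=\{e>c\}$. Thus b) holds, and a) holds provided $C$ has a complete system of $\sigma$-invariant integrals.}
\end{Remark}

\section{\em Cohomogeneity one examples}

Let a compact connected Lie group $G$ act smoothly on a closed connected manifold $P$, with a principal orbit $Q$ of codimension one. By Mostert's theorem \cite{Mo} there are two possibilities. If $P/G$ is a circle, then $P$ is the mapping torus of an equivariant diffeomorphism of $Q$. If $P/G$ is an interval, then $P$ is equivariantly diffeomorphic to the union along $Q$ of the disk bundles of two $G$-equivariant Euclidean bundles $\tilde E_\pm\to\tilde B_\pm$. These are the normal bundles of the two non-principal orbits.

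\begin{Theorem}\label{main}
The manifold $P$ has a smooth $G$-invariant metric with the following property. For every closed subgroup $U\subset G$ acting freely on $P$, the geodesic flow of the submersion metric on $P/U$ is completely integrable and has zero topological entropy.
\end{Theorem}

\PROOF We may assume $\dim P/U\ge2$, since a circle poses no problem. Suppose first that $P/G$ is an interval. Give $Q$ the cometric $|\Phi|^2$. The group $G$ acts on $\tilde E_\pm$ by orthogonal bundle maps. So in any local orthogonal trivialization each component of $\Phi$ is a linear form in the $p_i$ and $L_{\alpha\beta}$, with coefficients depending on $b$. Hence $|\Phi|^2$ is adapted to both bundles, and (\ref{H}) defines a $G$-invariant cometric on $P$. (Adding $|\Phi|^2$ to a cometric is Cheeger's deformation \cite{Ch}.)

Let $U$ act freely. Then $E_\pm=\tilde E_\pm/U$ is a Euclidean bundle over $\tilde B_\pm/U$, with sphere bundle $N=Q/U$. Over a small open set $O\subset\tilde B_\pm/U$ we can write $\tilde E_\pm=U\times O\times\R^k$ equivariantly. Reduction then amounts to setting the momenta along $U$ equal to zero and evaluating at $1\in U$. It follows that the cometric $C$ of Lemma \ref{torus} is adapted to $E_\pm$. It also follows that $J_\pm$ and $\sigma_\pm$ are induced by the corresponding objects $\tilde J_\pm$ and $\tilde\sigma_\pm$ for $Q$. Therefore (\ref{thin}) holds on $T^*N$, and the submersion metric on $P/U$ is again given by (\ref{H}). Its entropy vanishes by Lemma \ref{torus} and Theorem \ref{glue} b).

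To apply Theorem \ref{glue} a), take $T$ and $X$ from Lemma \ref{torus}. The flow of the invariant function $\tilde J_\pm$ commutes with $G$ and preserves $\Phi$. So does the lift of any equivariant diffeomorphism of $Q$. By Lemma \ref{torus} b), each of the following actions satisfies the hypotheses of Lemma \ref{balls}.
\begin{enumerate}
\item If $E_\pm$ has rank at least two, let $T\times S^1$ act on $X\cap\{J_\pm>0\}$, the circle acting by the flow of $J_\pm$. This circle contains $\sigma_\pm$.
\item If $E_\pm$ has rank one, let $T\times\{1,\sigma_\pm\}$ act on $X$.
\item Let $A'$ be the closure of the group generated by $\tilde\sigma_-\tilde\sigma_+$ in the isometry group of $Q$. It is a compact abelian Lie group of equivariant maps, so it acts on $N$ and on $T^*N$. Let $T\times A'$ act on $X$.
\end{enumerate}
Lemma \ref{balls} yields complete systems $\F_\pm$ from the first two actions and $\F_0$ from the third. By Lemma \ref{torus} a), their members commute with $C$ on a dense open set, and they have the required invariance there. By continuity the same is true on all of $T^*N$.

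If $P/G$ is a circle, the gluing map is equivariant and therefore preserves $|\Phi|^2$. We use it in place of $\tilde\sigma_-\tilde\sigma_+$ in the third action and apply Remark \ref{mapping}.
\QED

Each manifold in the following examples thus has a metric whose geodesic flow is completely integrable and has zero entropy.

\begin{Example}{\rm
For $n\ge3$ let $W^{2n-1}_d$ be the intersection of the unit sphere in $\C\times\C^n$ with the hypersurface $z_0^d+z_1^2+\dots+z_n^2=0$. The group $S^1\times SO(n)$ acts on it by
\[ (e^{i\theta},g)(z_0,z)=(e^{2i\theta}z_0,\,e^{id\theta}gz),\]
with cohomogeneity one \cite{HH}. If $n$ is odd and $d\equiv\pm3\pmod 8$, then $W_d^{2n-1}$ is the Kervaire sphere \cite{Bri}. It is exotic whenever $n+1$ is not a power of two \cite{Bro}. So every Kervaire sphere has a metric with a complete system of integrals defined on the whole cotangent bundle. In particular, we obtain exotic spheres in infinitely many dimensions.}
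\end{Example}

\begin{Example}{\rm
Extending work of Grove and Ziller \cite{GZ}, Goette, Kerin and Shankar \cite{GKS} constructed a family of 2-connected 7-manifolds $P^{10}_{a,b}/S^3$. Here $S^3\times S^3\times S^3$ acts on $P^{10}_{a,b}$ with cohomogeneity one, and $S^3$ is a subgroup acting freely. They showed that the family contains every $S^3$-bundle over $S^4$ and every homotopy 7-sphere. It contains infinitely many homotopy types, whereas there are only finitely many 2-connected biquotients in each dimension \cite{To}.}
\end{Example}

\begin{Example}{\rm
We show that every linear $S^7$-bundle over $S^8$ has the form $P/U$. Let $\bf Ca$ denote the octonions. The maps $c:S^7\to SO(8)$ given by $c(x)v=x^hvx^j$, with $h,j\in{\bf Z}$, represent all elements of $\pi_7(SO(8))$ \cite{Sh}. The $S^1\times G_2$ symmetry of these bundles goes back to Davis \cite{Da}, and we describe it explicitly.

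Write $S^8=\{(z,y)\in\C\times{\rm Im}\,{\bf Ca}:\ |z|^2+|y|^2=1\}$. Over $\{y\ne0\}$ take the trivial bundle with fiber $\bf Ca$, and put $u=y/|y|$. Over $\{z\neq0\}$ write $z=|z|e^{2i\theta}$, and take the bundle of triples $(\theta,y,v)$ modulo
\[ (\theta,y,v)\sim(\theta+\pi,\,y,\,(-1)^{h+j}v).\]
Glue the two bundles by $(\theta,y,v)\mapsto(z,y,c(e^{\theta u})v)$. Let $(e^{i\varphi},g)\in S^1\times G_2$ act on the two pieces by
\[ (z,y,v)\mapsto(e^{2i\varphi}z,\,gy,\,g\,c(e^{\varphi u})v),\qquad (\theta,y,v)\mapsto(\theta+\varphi,\,gy,\,gv).\]
These formulas are compatible, because $g$ is an automorphism of $\bf Ca$ and any two octonions generate an associative subalgebra.

To identify the bundle, note that the trivializations over $\{y\neq0\}$ and over $\{\theta=0\}$ agree. Together they trivialize it over the 7-disk $\{z\ge0\}$. The sphere $S^8$ arises from this disk by attaching the cell $\{0\le\theta\le\pi,\ |y|\le1\}$, over which the coordinate $v$ of the triples extends to a trivialization. On the boundary of the cell the two trivializations differ by $c\circ q$. Here $q=1$ for $\theta=0$, $q=-1$ for $\theta=\pi$, and $q=e^{\theta y}$ for $|y|=1$. This map $q$ to $S^7$ has degree $\pm1$. So, for a suitable orientation of $S^8$, the clutching class is that of $c$.

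Let $P$ be the oriented orthonormal frame bundle. The group $S^1\times G_2\times SO(8)$ acts on it with cohomogeneity one, and the sphere bundle is $P/SO(7)$. Among these bundles are Shimada's homotopy spheres, which realize 4095 oriented exotic 15-spheres \cite{EK,GZ}.}
\end{Example}

\section{\em Connected sums}

Theorem \ref{glue} does not require a group acting on both halves of $M$. We use this to extend the result of \cite[Section 5]{PS} to all the manifolds considered by Cheeger \cite{Ch}.

\begin{Proposition}\label{sums}
The connected sum of two compact rank one symmetric spaces of the same dimension $n$, with any choice of orientations, has a metric whose geodesic flow is completely integrable and has zero topological entropy.
\end{Proposition}

\PROOF If one summand is a sphere, the sum is homogeneous, and Lemmas \ref{balls} and \ref{torus} apply. So let both summands be projective spaces other than spheres. The complement of a geodesic ball in such a space is the disk bundle of a Euclidean bundle $E$ over the cut locus. Its sphere bundle is a Hopf fibration of $S^{n-1}$. It is homogeneous under $SO(n)$, $U(n/2)$, $Sp(n/4)\times Sp(1)$ or $Spin(9)$.

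The isotropy representation on $S^{n-1}$ is irreducible in the first case. In the other cases it is the sum of the vertical and the horizontal space, which are irreducible and inequivalent. Hence the round cometric $C$ is a linear combination of $|\Phi|^2$ and $J^2$, and so it is adapted to $E$.

Glue the two disk bundles by any element of $O(n)$. This produces both connected sums, and $C$ is adapted to both sides. Off the zero section, $\sqrt C$ generates a circle action. It commutes with the flows of $J_\pm$ and with all isometries. We now finish as in the proof of Theorem \ref{main}, with this circle in place of $T$.
\QED

This includes ${\bf CaP}^2\#{\bf CaP}^2$, ${\bf CP}^8\#{\bf CaP}^2$, ${\bf HP}^4\#{\bf CaP}^2$ and ${\bf CP}^{4e}\#{\bf HP}^{2e}$. None of these is homotopy equivalent to a biquotient \cite[Theorem 2.1]{To}.

The connected sum of three copies of ${\bf CP}^2$ has a $T^2$-action of cohomogeneity two. It is simply connected and not rationally elliptic, so every smooth metric on it has positive topological entropy \cite{Pa}. Thus Theorem \ref{main}, as stated, is false in cohomogeneity two, and Proposition \ref{sums} is false for three summands. We do not know whether integrability alone survives in these cases.

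\section{\em Torus bundles}

The examples of \cite{Bu1,BT} have polycyclic fundamental groups. Butler showed that the fundamental group of a closed 3-manifold is almost polycyclic if the geodesic flow is integrable with a tame singular set \cite{Bu2}. We close with an integrable example whose fundamental group is not even amenable. The manifold is a Kuga fiber variety. As in \cite{Bu1,BT}, the point is that the monodromy acts properly on almost all fiber momenta.

\begin{Proposition}
There is a $T^4$-bundle over a closed surface of genus at least two which has an analytic metric with completely integrable geodesic flow.
\end{Proposition}

\PROOF Let $\cal O$ be an order in an indefinite quaternion division algebra over $\bf Q$, regarded as a lattice in the matrix algebra $M_2(\R)$. Its units of determinant one form a cocompact discrete subgroup of $SL(2,\R)$ \cite[Chapter 5]{Ka}. Let $\Gamma$ be a torsion-free subgroup of finite index. It acts by left multiplication on the hyperbolic plane ${\bf H}^2=SL(2,\R)/SO(2)$ and on $T^4=M_2(\R)/{\cal O}$. Put $M=({\bf H}^2\times T^4)/\Gamma$.

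Identify the momenta along $T^4$ with matrices $\eta$ by the pairing ${\rm tr}(\eta v)$. Then $\gamma\in\Gamma$ acts by $\eta\mapsto\eta\gamma^{-1}$. At $x=g\,SO(2)$ consider the cometric
\[ H=|p|^2+\|\eta g\|^2 ,\]
where $|p|$ is the hyperbolic norm and $\|\cdot\|$ the Euclidean norm of a matrix. It is $\Gamma$-invariant, so it descends to $M$.

Let $\det\eta\ne0$. There is a unique point $x_\eta=g_0\,SO(2)$ such that $\eta g_0$ is a multiple of an orthogonal matrix, and
\[ \|\eta g\|^2=|\det\eta|\,\|g_0^{-1}g\|^2=2\,|\det\eta|\cosh d(x,x_\eta).\]
Let $\Lambda(x,p,\eta)$ be the angular momentum of $p$ about $x_\eta$. It is $\Gamma$-invariant. Neither $H$ nor $\Lambda$ depends on the point of $T^4$, and the potential is rotationally symmetric about $x_\eta$. Hence $H$, $\Lambda$ and the four entries of $\eta$ commute. They are independent a.e., since $\Lambda$ is a non-zero linear form in $p$ when $x\ne x_\eta$.

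Fill the 4-manifold $GL(2,\R)/\Gamma$, up to a null set, with disjoint closed coordinate balls. On a ball $|z|\le\delta$ put $\chi=e^{-1/(\delta^2-|z|^2)}$, and consider the five functions
\[ \chi z_1^2,\ \dots,\ \chi z_4^2,\ \chi\Lambda ,\]
where $z$ is evaluated at the class of $\eta$. Since $|\det\eta|$ is bounded away from zero on the ball, they extend by zero to smooth functions on $T^*M$. They commute with each other and with $H$. By the computation in Lemma \ref{balls}, these five functions and $H$ are independent a.e.\ over the ball. Summing over all balls with sufficiently small positive coefficients, we obtain five integrals which form a complete system together with $H$.
\QED

\end{document}
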